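\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\aas}{a.a.s.\ }
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Pcr}{\mathrm{cr}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{The two critical periods of random planar graphs\\ from a single saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and {\L}uczak showed that the uniform random planar graph with $n$ vertices and $M$ edges has two critical periods, at $M=n/2+O(n^{2/3})$ and at $M=n+O(n^{3/5})$. We give a short proof of this result and of the accompanying enumeration. The whole range from the end of the first period up to $M=n+o(n)$ is covered by one Gaussian saddle-point integral and one sum over the excess. The giant component is then found by moving a single edge.
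\end{abstract}

\section{Introduction}

The enumeration of planar maps goes back to Tutte~\cite{Tutte}. Planar graphs, which come without a drawing, resisted for much longer. McDiarmid, Steger, and Welsh~\cite{MSW} proved that labeled planar graphs have a growth constant. Gim\'enez and Noy~\cite{GN} found their asymptotic number, also when the ratio of edges to vertices is prescribed and lies in $(1,3)$.

This paper concerns sparser graphs. We write $\pl(n,M)$ for the number of labeled planar graphs with $n$ vertices and $M$ edges, and $P(n,M)$ for a uniformly random one. Throughout,
\[
s=M-n/2,\qquad t=M-n .
\]
For $s=O(n^{2/3})$ the unrestricted random graph $G(n,M)$ is planar with probability bounded away from zero, so $P(n,M)$ goes through the classical phase transition. Kang and {\L}uczak~\cite{KL} discovered what happens afterwards. For $n^{2/3}\ll s\ll n$ the largest component of $P(n,M)$ has $(2+o(1))s$ vertices, half as many as in $G(n,M)$, and the next ones still have order $n^{2/3}$. A second critical period occurs at $t=O(n^{3/5})$. There the number of vertices outside the largest component changes from $(2+o(1))|t|$ to $\Theta((n/t)^{3/2})$.

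The proof in~\cite{KL} evaluates four nested sums: over the size of the core, the deficiency of the kernel, the excess, and the size of the complex part. It also needs Britikov's estimates~\cite{Br} for the rest of the graph. Kang, Mo{\ss}hammer, and Spr\"ussel~\cite{KMS} carried out this scheme in detail for every orientable surface. They observed that the argument of~\cite{KL} for the largest component uses, in the second period, an auxiliary result outside its range. They established the order of magnitude of the number of vertices outside that component, for $t$ up to $o(n/\log^{2/3}n)$.

Our proof keeps only the sum over the excess. We never count complex graphs of a given size, and we need neither the deficiency nor Britikov's function. One statement, Theorem~\ref{thm:main}, covers the supercritical phase, the middle range and the second critical period, with the sharp constants. Together with Theorem~\ref{thm:early} it gives the description of the evolution in \cite[Theorems 9--12 and 14]{KL}. A few formulae there need correction, and we list these in Section~\ref{sec:remarks}. At no extra cost we obtain the order of the second largest component in the second period.

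Several ingredients are borrowed. The reduction to cubic kernels, and the idea of obtaining other kernels by contraction, come from~\cite{KL}. Cubic graphs are decomposed as in Bodirsky {\it et al.}~\cite{BKLM}. The Cauchy integral is that of Flajolet, Knuth, and Pittel~\cite{FKP} and Janson {\it et al.}~\cite{JKLP}. Noy, Ravelomanana, and Ru\'e~\cite{NRR} applied it to planar graphs inside the first critical period, with the lower bound of our Lemma~\ref{lem:cores}. The upper bound in that lemma is a planar analogue of an inequality of Wright~\cite{Wright}. Double counting by adding a bridge is familiar from~\cite{MSW}, and Kang and Missethan~\cite{KM} used it for kernels.

No result of~\cite{KL} or~\cite{KMS} is assumed. Apart from textbook tools, we quote only Tutte's count of triangulations and the behavior of $G(n,M)$ up to its critical period.

Section~\ref{sec:idea} introduces the parameters. Section~\ref{sec:cubic} counts cubic multigraphs and bounds the number of cores. In Section~\ref{sec:excess} we count planar graphs of a given excess, and in Section~\ref{sec:evolution} we sum over the excess and describe $P(n,M)$.

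\section{Idea of the proof}\label{sec:idea}

The \emph{excess} of a graph is its number of edges minus its number of vertices. Components of positive excess are \emph{complex}, and their union is the \emph{complex part}. Deleting vertices of degree one from the complex part for as long as possible leaves the \emph{core}. The vertices of degree at least three cut the core into paths and cycles, which we call \emph{branches}. A graph is planar exactly when its core is planar. If it has $n$ vertices, $M$ edges and a core of excess $r$, then it has
\[
m=r-t
\]
tree components.

Put $\gamma=79^{3/4}/54^{1/2}$. We shall see that, when core vertices have weight $1-\eps$, a unit of excess has weight about $\gamma^2\eps^{-3}$. Each such unit forces one more tree component, which costs a factor of about $1/(2m)$. The following parameters balance these two effects. For $M>n/2$ let $u\in(0,n)$ be defined by
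\begin{equation}\label{eq:u}
t=\frac{\gamma^{4/3}(n-u)}{3u^{2/3}}-\frac u2 .
\end{equation}
The right side decreases from $\infty$ to $-n/2$, so $u$ is unique. Set
\begin{equation}\label{eq:par}
k=n-u,\qquad \eps=\Big(\frac{\gamma^2}{u}\Big)^{1/3},\qquad
\ell=\frac{k\eps^2}{3}=t+\frac u2,\qquad
\lambda=\ell\eps=\frac{\gamma^2k}{3u}.
\end{equation}
The giant component will have about $k$ vertices, excess $\ell$, and a core of size $\eps k=\sqrt{3k\ell}$. The number $\lambda$ measures the error in our counts.

Whenever these parameters are used, we assume that
\begin{equation}\label{eq:range}
s\gg n^{2/3}\qquad\text{and}\qquad M\le n+o(n).
\end{equation}
Then $u\to\infty$ by~\eqref{eq:u}, so $\eps\to0$ and $\ell=o(k)$. Since $s=k/2+\ell$, we get $k\sim 2s\gg n^{2/3}$, and therefore $\ell\to\infty$. In particular,
\begin{equation}\label{eq:small}
nk^{-3/2}\to0,\qquad k^{-1/2}=o(\eps),\qquad u\eps=\Theta(k/\ell)=o(k),\qquad \lambda=o(\ell).
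\end{equation}

The argument has three steps. First, we squeeze the generating function of cores of excess $r$ between two explicit rational functions. Second, we write the number of graphs with such a core as one contour integral. By~\eqref{eq:small} its saddle point is Gaussian, and the result is a Poisson probability in $m$ times a Gaussian factor in $r$. Third, we move an edge from outside the complex part to join two complex components. This shows that one complex component dominates the others.

We write \aas for ``with probability tending to one''. The notation $X=O_p(f)$ means that $X/f$ is bounded in probability, and $X=\Theta_p(f)$ means that $f/X$ is too.

\section{Cubic planar graphs}\label{sec:cubic}

\subsection{Counting cubic multigraphs}

Give a multigraph the weight $1/|\Aut|$, where automorphisms act on half-edges. Let $q_r$ be the total weight of the isomorphism classes of cubic planar multigraphs with $2r$ vertices, with $q_0=1$. Thus $(2r)!\,q_r$ is the weighted count used in~\cite{KL}. The next estimate is known \cite{KL,NRR,FKMS}. We include a proof, in which the equations are reduced to a single one as in~\cite{NReR}.

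\begin{theorem}\label{thm:cubic}
There is a constant $g>0$ such that $q_r\sim g\,(2r)^{-7/2}\gamma^{2r}$.
\end{theorem}

\begin{proof}
Let $x$ mark vertices and put $y=x^2$. Then $\sum q_ry^r=e^{F(y)}$, where $F$ counts connected multigraphs. A \emph{tadpole} is a connected cubic planar multigraph with one loose half-edge. A \emph{network} has instead an ordered pair of loose half-edges, its ends, and must stay planar when they are joined. A bare edge also counts as a network. Let $L$ and $D$ be the generating functions of tadpoles and networks. Cutting an oriented edge of a connected multigraph, and deleting the first vertex of a tadpole, give
\begin{equation}\label{eq:tad}
6yF'=D-1+L^2,\qquad L=\tfrac x2(D+L^2).
\end{equation}

The bridges that separate the ends of a network cut it into a sequence of \emph{links}. A link with both ends at one vertex consists of that vertex and a tadpole. In any other link, join the ends into a root edge. Its endpoints are then connected by three edge-disjoint paths. Let $X$ be the set of vertices that cannot be separated from them by deleting two edges.

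A component of the graph outside $X$ cannot send three or more edges to $X$, for it would then contain a vertex with three edge-disjoint paths to $X$. It cannot send just one, since every edge at a vertex of $X$ lies on a path to another vertex of $X$. So it sends two edges and is a network. Hence these links arise, each in one way, from rooted 3-edge-connected cubic planar multigraphs by substituting networks for the non-root edges.

Such a multigraph is a triple edge or a 3-connected simple graph. By Whitney's theorem and duality, the rooted ones are counted by $\tau/2$, where $\tau(\zeta)=\zeta+\zeta^2+3\zeta^3+\cdots$ counts rooted simple triangulations by pairs of faces. Tutte~\cite{Tutte} proved that
\[
\zeta=\theta(1-\theta)^3,\qquad \tau=\theta(1-2\theta).
\]
With $\zeta=yD^3$ we therefore have $1/D=1-xL-\tau(\zeta)/(2D)$. The second equation in~\eqref{eq:tad} says that $(1-xL)^2=1-yD$. Eliminating $L$ gives
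\begin{equation}\label{eq:D}
D^2=R(\zeta):=\zeta+\big(1+\tau(\zeta)/2\big)^2,\qquad
1+6yF'=\frac2y\big(1-\sqrt{1-yD}\big).
\end{equation}
In particular $y=\psi(\zeta):=\zeta R(\zeta)^{-3/2}$.

Say that a function has \emph{type} $\alpha$ at a point if $\alpha$ is the first non-integer exponent in its Puiseux expansion there. The series $\tau$ has radius of convergence $\zeta_0=27/256$, which corresponds to $\theta=1/4$. Since $\tau'=(1-\theta)^{-2}$, the functions $\tau$, $R$ and $\psi$ have type $3/2$ at $\zeta_0$. Also $R(\zeta_0)=79/64$ and $R'(\zeta_0)=26/9$. All coefficients of $R$ are nonnegative, so for $|\zeta|\le\zeta_0$
\[
|R-1|\le\tfrac{15}{64},\qquad
|R-\tfrac32\zeta R'|\ge R(\zeta_0)-\tfrac32\zeta_0R'(\zeta_0)=\tfrac{199}{256}.
\]
Thus $\psi'\ne0$ on this closed disc.

The inverse series $\zeta(y)=y+3y^2+\cdots$ has nonnegative coefficients. By Pringsheim's theorem its radius of convergence is $\psi(\zeta_0)=\gamma^{-2}$, and it has type $3/2$ at that point. At all other points of the circle of convergence $|\zeta(y)|<\zeta_0$, so $\zeta$ is regular there. The same then holds for $D=(\zeta/y)^{1/3}$. It also holds for $F'$, by~\eqref{eq:D} and the bound $|yD|\le\zeta_0/R(\zeta_0)<1$. So $e^F$ has the unique dominant singularity $\gamma^{-2}$, of type $5/2$, and the transfer theorem \cite[Chapter VI]{FS} gives the assertion.
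\end{proof}

\subsection{Splitting vertices}

Let $C_r(x)$ be the exponential generating function of planar cores of excess $r$, with $C_0=1$. Write $\preceq$ for coefficientwise inequality, and put
\[
C_r^-(x)=\frac{q_r\,x^{8r}}{(1-x)^{3r}},\qquad
C_r^+(x)=\frac{q_r\,x^{-r}}{(1-x)^{3r}} .
\]

\begin{lemma}\label{lem:cores}
For every $r\ge0$ we have $C_r^-\preceq C_r\preceq C_r^+$.
\end{lemma}

\begin{proof}
Call a core \emph{long} if it has maximum degree three and every branch has at least three edges. Long cores are obtained by placing at least two vertices on each of the $3r$ edges of a cubic multigraph. They are counted by $q_rx^{2r}(x^2/(1-x))^{3r}=C_r^-$, which gives the lower bound.

Now draw any core $H$ of excess $r$ in the plane. Replace each vertex of degree $d\ge4$ by a plane cubic tree whose $d$ leaves are the old half-edges, in their cyclic order. Regard the inner edges of these trees as branches of length zero. Then lengthen each of the $3r$ branches, old or new, by three edges. The result is a long core $H^*$ with $9r$ more vertices than $H$.

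Shortening every branch of $H^*$ by three edges gives back $H$. So non-isomorphic cores have non-isomorphic images, and every automorphism of $H^*$ induces one of $H$. If the induced automorphism is the identity, then all half-edges of the simple graph $H$ are fixed. Hence so are the old branches and the leaves of the inserted trees, and an automorphism of a tree that fixes its leaves is trivial. Thus $|\Aut H^*|\le|\Aut H|$. Summing $x^{|H|}/|\Aut H|$ over isomorphism classes gives $C_r\preceq x^{-9r}C_r^-=C_r^+$.
\end{proof}

\section{Planar graphs with given excess}\label{sec:excess}

The estimates in this section hold along all sequences satisfying the hypotheses, and so they are uniform.

\subsection{The integral}

Let $T=ze^T$ be the generating function of rooted trees. Unrooted trees are counted by $U=T-T^2/2$. Graphs all of whose components are unicyclic are counted by $e^V=(1-T)^{-1/2}e^{-T/2-T^2/4}$. For a power series $H$ with nonnegative coefficients, convergent in the unit disc, put
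\[
A_m(H)=\frac1{m!}\,[z^n]\,H(T)\,U^me^V .
\]
If $H$ counts a family of cores of excess $r$ and $m=r-t$, then $n!\,A_m(H)$ is the number of graphs with $n$ vertices, $M$ edges and a core in that family. Only $0\le m\le n$ can occur.

Substitute $z=xe^{-x}$ in Cauchy's formula. For any $y=1-\delta\in(0,1)$ we get
\begin{equation}\label{eq:int}
A_m(H)=\frac1{2\pi}\int_{-\pi}^{\pi}H(x)\,Q_m(x)\,(1-x)^{1/2}e^{-x/2-x^2/4}\,d\vartheta,
\qquad x=ye^{\mathrm i\vartheta},
\end{equation}
where
\[
Q_m(x)=\frac{(x-x^2/2)^m}{m!\,(xe^{-x})^{n}} .
\]

\begin{lemma}\label{lem:saddle}
Let $y=1-\delta$ with $\delta\sim\eps$.
\begin{enumerate}
\item[(a)] If $n-2m\ge k/2$, then $A_m(H)=O(\sqrt{\eps/k})\,H(y)Q_m(y)$. For all other $m$ the same holds with an extra factor $n$.
\item[(b)] Let $m=O(u)$ and $n-2m\sim k$. Let $H=x^a(1-x)^{-b}$ with $a,b\ge0$ and $b=O(\ell)$, and suppose that
\begin{equation}\label{eq:saddle}
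a+b\,\frac{1-\delta}{\delta}=\delta\Big(n-2m+\frac{2m\delta}{1+\delta}\Big).
\end{equation}
Then
\[
A_m(H)\sim e^{-3/4}\sqrt{\frac{\eps}{2\pi(k+b\eps^{-2})}}\;H(y)Q_m(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|1-x/2|^2=(1-y/2)^2+y(1-\cos\vartheta)$ and $(1-y/2)^2\ge1/4$. Hence
\begin{equation}\label{eq:dom}
|Q_m(x)|\le Q_m(y)\exp\big(-(n-2m)\,y\,(1-\cos\vartheta)\big).
\end{equation}
For $n-2m\ge k/2$ the last factor is at most $e^{-ck\vartheta^2}$, with $c>0$ absolute. Also $|H(x)|\le H(y)$ and $|1-x|\le\delta+|\vartheta|$. Since $k^{-1/2}=o(\eps)$, the first claim follows from~\eqref{eq:int}. For every $m$, positivity of the coefficients in $z$ gives $A_m(H)\le\delta^{-1/2}H(y)Q_m(y)$. The second claim follows because $\sqrt k/\eps=O(n)$.

(b) Consider $\log(H(x)Q_m(x))$ as a function of $\vartheta$. Equation~\eqref{eq:saddle} says that its derivative vanishes at $0$. Its second derivative there is
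\[
-y\Big(n-\frac{2m}{(1+\delta)^2}+\frac b{\delta^2}\Big)\sim-(k+b\eps^{-2}),
\]
because $m\delta=o(k)$. Its third derivative is $O(n+\ell\eps^{-3})=o(k^{3/2})$ everywhere. For $\vartheta=O(k^{-1/2})$ the remaining factor in~\eqref{eq:int} is asymptotic to $\eps^{1/2}e^{-3/4}$. Now rescale $\vartheta$ by $k^{-1/2}$ and apply dominated convergence, using the bound from~(a).
\end{proof}

The same integral controls the number $N$ of vertices outside the complex part.

\begin{lemma}\label{lem:N}
Let $m\sim u/2$, $n-2m\sim k$ and $i\sim\eps k$. Given that $P(n,M)$ has $m$ tree components and a core with $i$ vertices, the expectation of $(N-2m)^2$ is $O(u^{4/3})$.
\end{lemma}

\begin{proof}
The expectation is a ratio with denominator $A_m(x^i)$. In the numerator, the operator $(z\frac d{dz}-2m)^2$ is applied to $U^me^V$. As $z\frac d{dz}=\frac x{1-x}\frac d{dx}$, this multiplies the integrand in~\eqref{eq:int} by
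\[
h^2+\frac{x}{1-x}\,h',\qquad\text{where}\quad
h(x)=\frac{x^3}{2(1-x)^2}-\frac{2m(1-x)}{2-x}.
\]
Take $a=i$ and $b=0$. By continuity, \eqref{eq:saddle} has a solution $\delta\sim\eps$. Since $m=O(\eps^{-3})$, the new factor is $O(\eps^{-4}(1+|\vartheta|/\eps)^2)$ on the corresponding circle. By~\eqref{eq:dom} the numerator is $O(\eps^{-4}\sqrt{\eps/k})\,y^iQ_m(y)$. By Lemma~\ref{lem:saddle}(b) the denominator is $\Theta(\sqrt{\eps/k})\,y^iQ_m(y)$.
\end{proof}

\subsection{Dependence on the excess}

For $r\ge0$ and $m=r-t\in[0,n]$, put
\[
\Delta=r-\ell=m-\frac u2,\qquad p_m=e^{-u/2}\frac{(u/2)^m}{m!},\qquad \eta_0=\sqrt{\eps+1/\ell}.
\]
Define also
\[
W=u^t\exp\Big(n+\frac u2+\frac{3\ell}2+\frac{\gamma^2}3\Big),\qquad
B=\frac{g\,e^{-3/4}}{(2\ell)^{7/2}}\sqrt{\frac{\eps}{4\pi k}}\;W .
\]

\begin{lemma}\label{lem:excess}
\begin{enumerate}
\item[(a)] Let $y=1-\eps(1+\eta_0)$ if $\Delta\ge0$, and $y=1-\eps(1-\eta_0)$ otherwise. Uniformly in $r$ and $H$,
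\[
A_m(H)=O(B)\;p_m\,e^{6\lambda-2\eta_0|\Delta|}\;\frac{H(y)}{C_r^+(y)} .
\]
\item[(b)] If $\Delta=O(\sqrt{\min(\ell,u)})$, then
\[
A_m(C_r^-)=B\,p_m\exp\Big(-\frac{3\Delta^2}{4\ell}-7\lambda+o(1+\lambda)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=1-\delta$, where $\delta=\eps(1+\eta)$ and $\eta\to0$. We have $y-y^2/2=(1-\delta^2)/2$ and $y-\log y=1+\delta^2/2+\delta^3/3+O(\delta^4)$. Therefore
\[
Q_m(y)=\frac{2^{-m}}{m!}\exp\Big(n+(k-2\Delta)\frac{\delta^2}2+(1+o(1))\frac{n\eps^3}3\Big).
\]
Now use $\gamma^2\eps^{-3}=u$, $k\eps^2=3\ell$ and $n\eps^3=\gamma^2+3\lambda$. This gives
\begin{equation}\label{eq:expand}
\begin{aligned}
\gamma^{2r}\delta^{-3r}Q_m(y)=Wp_m\exp\big(&3\ell\eta^2-3\Delta\log(1+\eta)-\Delta\delta^2+\lambda\\
&+O(\ell|\eta|^3)+o(1+\lambda)\big).
\end{aligned}
\end{equation}

(a) Here $\eta=\pm\eta_0$, so $\ell\eta^2=1+\lambda$ and $\eps=o(\eta_0)$. Moreover $y^{-r}\le\exp((1+o(1))(\lambda+\eps|\Delta|))$. So~\eqref{eq:expand} yields
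\[
C_r^+(y)Q_m(y)=O(W)\;q_r\gamma^{-2r}\,p_m\exp\big(6\lambda-(3-o(1))\eta_0|\Delta|\big).
\]
If $r<\ell/2$, then $\eta_0|\Delta|\ge\sqrt\ell/2$. Hence, by Theorem~\ref{thm:cubic}, $q_r\gamma^{-2r}=O(\ell^{-7/2}e^{\eta_0|\Delta|/4})$ for all $r$. If $n-2m<k/2$, then $\Delta>k/4$ and $\eta_0\Delta\ge\sqrt k/4$, so $n=O(e^{\eta_0|\Delta|/4})$. The claim now follows from Lemma~\ref{lem:saddle}(a).

(b) Take $a=8r$ and $b=3r$. By continuity, \eqref{eq:saddle} has a solution $\delta\sim\eps$. Multiplying that equation by $\delta/(3\ell)$ and using~\eqref{eq:small}, we get
\[
1+\Delta/\ell+O(\eps)=(1+\eta)^2\big(1+O(\eps+1/\ell)\big).
\]
Thus $\eta=\Delta/(2\ell)+O(\eps+1/\ell)$, and the exponent in~\eqref{eq:expand} equals $-3\Delta^2/(4\ell)+\lambda+o(1+\lambda)$. Finally, $y^{8r}=e^{-(8+o(1))\lambda}$ and $k+b\eps^{-2}\sim2k$. Apply Lemma~\ref{lem:saddle}(b) and Theorem~\ref{thm:cubic}.
\end{proof}

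\section{Evolution of planar graphs}\label{sec:evolution}

Let $L_j$ be the number of vertices in the $j$-th largest component of $P(n,M)$. Let $\ex$ and $\Pcr$ be the excess and the core size of the largest component. We write $L_{\rm c}$, $\ex_{\rm c}$ and $\Pcr_{\rm c}$ for the size, the excess and the core size of the whole complex part.

\subsection{Subcritical and critical phases}

We use the following classical facts \cite{L,LPW,Br}; see also \cite[Chapter 5]{JLR}.

\begin{theorem}\label{thm:GnM}
Let $j\ge1$ be fixed.
\begin{enumerate}
\item[(i)] If $n^{2/3}\ll-s\ll n$, then \aas $G(n,M)$ has no complex component, and its $j$-th largest component is a tree with $(\frac12+o(1))\frac{n^2}{s^2}\log\frac{|s|^3}{n^2}$ vertices.
\item[(ii)] If $s=O(n^{2/3})$, then with probability bounded away from zero $G(n,M)$ has no complex component. Its $j$-th largest component has $\Theta_p(n^{2/3})$ vertices. The complex part has excess $O_p(1)$ and, when it is nonempty, it has $\Theta_p(n^{2/3})$ vertices and a core of size $\Theta_p(n^{1/3})$.
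\end{enumerate}
\end{theorem}

As in~\cite{KL}, this settles the early evolution.

\begin{theorem}\label{thm:early}
In the ranges (i) and (ii) of Theorem~\ref{thm:GnM}, the number $\pl(n,M)$ equals $(1+o(1))\binom{\binom n2}M$ and $\Theta(1)\binom{\binom n2}M$ respectively. All assertions of that theorem hold for $P(n,M)$.
\end{theorem}

\begin{proof}
A graph without complex components is planar. So $P(n,M)$ is $G(n,M)$ conditioned on an event whose probability tends to one in case (i) and is bounded away from zero in case (ii).
\end{proof}

\subsection{Beyond the first critical period}

With the parameters from~\eqref{eq:u} and~\eqref{eq:par}, let
\[
\Lambda=\sqrt{\frac23}\;g\,\gamma\,e^{\gamma^2/3-3/4}\;
\frac{n^{n+1/2}\,u^{t}\,e^{(u+3\ell)/2}}{(2\ell)^{7/2}\sqrt{u(3u+4\ell)}} .
\]

\begin{theorem}\label{thm:main}
Let $s\gg n^{2/3}$ and $M\le n+o(n)$.
\begin{enumerate}
\item[(a)] We have $\pl(n,M)=\Theta(1)\,\Lambda e^{\theta\lambda}$ for some $\theta=\theta(n)\in[-8,8]$. If $s=o(n)$, then $\pl(n,M)\sim\Lambda$.
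\item[(b)] A.a.s.\ $\ex_{\rm c}\sim\ell$ and $\Pcr_{\rm c}\sim\sqrt{3k\ell}$.
\item[(c)] If moreover $M\le n+o(n^{2/3})$, then \aas
\[
L_1\sim k,\qquad n-L_1\sim u,\qquad \ex\sim\ell,\qquad \Pcr\sim\sqrt{3k\ell}.
\]
Furthermore, $L_{\rm c}-L_1=O_p(u^{2/3})$, and $L_j=\Theta_p(u^{2/3})$ for each fixed $j\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We start from
\[
\pl(n,M)=n!\sum_r A_{r-t}(C_r).
\]
Put $\sigma=\sqrt{4\ell/(3u+4\ell)}$. Stirling's formula and $\eps\ell/k=\gamma^2/(3u)$ give $n!\,B\sigma\sim\Lambda$. The Poisson probabilities $p_m$ sum to one and are $O(u^{-1/2})$. As $\eta_0\ge\ell^{-1/2}$, it follows that
\begin{equation}\label{eq:sum}
\sum_r p_m\,e^{-\eta_0|\Delta|}=O\big(\min(1,\sqrt{\ell/u})\big)=O(\sigma).
\end{equation}
So Lemmas~\ref{lem:cores} and~\ref{lem:excess}(a) give $\pl(n,M)=O(\Lambda e^{6\lambda})$.

For $\Delta=O(\sqrt u)$ we have $p_m\sim(\pi u)^{-1/2}e^{-\Delta^2/u}$. Comparison with a Gaussian integral shows that
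\begin{equation}\label{eq:gauss}
\frac1\sigma\sum_{|\Delta|\le J\sqrt{\min(\ell,u)}}p_m\,e^{-3\Delta^2/(4\ell)}\longrightarrow1
\end{equation}
as first $n$ and then $J$ tend to infinity. So Lemmas~\ref{lem:cores} and~\ref{lem:excess}(b) give $\pl(n,M)=\Omega(\Lambda e^{-8\lambda})$.

Now let $s=o(n)$. Then $\lambda\to0$ and $\ell=o(u)$. By Lemma~\ref{lem:excess}(a) and~\eqref{eq:sum}, the terms with $|\Delta|>J\sqrt\ell$ contribute $O(e^{-J}\Lambda)$. In the other terms we may replace $C_r$ by $C_r^-$ at a total cost of $o(\Lambda)$. Indeed, Lemma~\ref{lem:excess}(a) applies to $H=C_r-C_r^-$, and $H(y)/C_r^+(y)\le1-y^{9r}=O(\lambda)$. Now Lemma~\ref{lem:excess}(b) and~\eqref{eq:gauss} give $\pl(n,M)\sim\Lambda$.

\medskip
(b) Let $H_r$ count some family of cores of excess $r$. By (a) and Lemma~\ref{lem:excess}(a), the core of $P(n,M)$ belongs to one of these families with probability
\begin{equation}\label{eq:prob}
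O\Big(\frac{e^{14\lambda}}\sigma\Big)\sum_r p_m\,e^{-2\eta_0|\Delta|}\,\frac{H_r(y)}{C_r^+(y)} .
\end{equation}
Fix $\xi>0$. By~\eqref{eq:sum} and~\eqref{eq:prob},
\[
\pr(|\ex_{\rm c}-\ell|\ge\xi\ell)=O(e^{14\lambda-\xi\eta_0\ell}).
\]
This tends to zero, because $\eta_0\ell\to\infty$ and $\lambda=o(\eta_0\ell)$.

Call a core with $i'$ vertices and excess $r'$ \emph{unbalanced} if $|\eps i'-3r'|\ge\xi\ell$. Let $r'\le2\ell$, and let $\alpha>0$ be a small constant. By the Chernoff bound and Lemma~\ref{lem:cores}, the unbalanced cores of excess $r'$ contribute to $C_{r'}(y)$ at most
\[
\sum_\pm e^{-\alpha\xi\ell\mp3\alpha r'}\,C_{r'}^+(ye^{\pm\alpha\eps})
\le C_{r'}^+(y)\,e^{-\alpha\xi\ell+O(\alpha^2\ell)+o(\ell)}
\le C_{r'}^+(y)\,e^{-c\ell},
\]
where $c=c(\xi)>0$. For $r\le2\ell$, let $H_r$ count the cores in which some union of components is unbalanced. Theorem~\ref{thm:cubic} implies $\sum_{r'}q_{r'}q_{r-r'}=O(q_r)$, and so
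\[
H_r(y)\le e^{-c\ell}\sum_{r'}C^+_{r'}(y)\,C^+_{r-r'}(y)=O(e^{-c\ell})\,C_r^+(y).
\]
Hence~\eqref{eq:prob} is $O(e^{14\lambda-c\ell})=o(1)$. Thus \aas
\begin{equation}\label{eq:balanced}
\eps i'=3r'+o(\ell)\quad\text{for every union of components of the core.}
\end{equation}
Applied to the whole core, this gives $\Pcr_{\rm c}\sim3\ell/\eps=\eps k$.

\medskip
(c) From now on $r$, $m$ and $i$ are the excess of the core, the number of tree components and the core size of $P(n,M)$.

\emph{The non-complex part.} By~\eqref{eq:u}, the extra assumption forces $u\gg\sqrt n$, and so $\lambda=o(u)$. By~\eqref{eq:prob} and the Chernoff bound for the Poisson distribution, for some $c=c(\xi)>0$,
\[
\pr(|m-u/2|\ge\xi u)=O(\sqrt u\,e^{14\lambda-cu})=o(1).
\]
Together with (b), this shows that \aas $m\sim u/2$, $n-2m=k-2\Delta\sim k$ and $i\sim\eps k$. Lemma~\ref{lem:N} now gives
\begin{equation}\label{eq:N}
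N=2m+O_p(u^{2/3}).
\end{equation}
Since $u^{2/3}=\Theta(k/\ell)$, we get \aas $N\sim u$ and $L_{\rm c}=n-N\sim k$.

Given $N$ and $m$, the non-complex part is distributed as $G(N,N-m)$ conditioned to have no complex component. By~\eqref{eq:N} this graph is in its critical period. So, by Theorem~\ref{thm:GnM}(ii), its $j$-th largest component has $\Theta_p(u^{2/3})$ vertices for each fixed $j\ge1$.

\emph{The giant component.} Call a graph \emph{good} if $r\le2\ell$, $N\le2u$, and its non-complex part has at least $u/4$ edges. We have just seen that $P(n,M)$ is \aas good. Let $S$ be the number of ordered pairs $(v,v')$ in which $v$ is a vertex of the core and $v'$ is any vertex of a different complex component.

In a good graph choose such a pair, add the edge $vv'$, and delete one edge of the non-complex part. There are at least $Su/4$ ways to do this. The result is a planar graph with $M$ edges, and its complex part has the same vertex set as before. The edge $vv'$ lies in the new core, where $v$ has degree at least three.

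In the new core $\sum(\deg-2)=2(r+1)$, so the degrees that are at least three add up to at most $6(r+1)$. Given the new graph, there are therefore at most $6(2\ell+1)$ choices for $(v,v')$. There are at most $\binom N2\le2u^2$ choices for the deleted edge. Hence
\[
\frac u4\sum_{G\ \mathrm{good}}S(G)\le12(2\ell+1)\,u^2\,\pl(n,M),
\]
and Markov's inequality gives $S=O_p(\ell u)$.

Let the complex components have $K_1\ge K_2\ge\cdots$ vertices and cores of sizes $i_1,i_2,\dots$. Then $S=\sum_j i_j(L_{\rm c}-K_j)$. Since $K_j\le K_1$ for all $j$ and $K_j\le L_{\rm c}/2$ for $j\ge2$,
\[
S\ge i\,(L_{\rm c}-K_1)\qquad\text{and}\qquad S\ge(i-i_1)\,L_{\rm c}/2 .
\]
It follows that
\[
L_{\rm c}-K_1=O_p\Big(\frac{\ell u}{\eps k}\Big)=O_p(u^{2/3}),\qquad
i-i_1=O_p\Big(\frac{\ell u}k\Big)=O_p\Big(\frac i\ell\Big).
\]
So \aas $L_1=K_1\sim k$ and $n-L_1\sim u$, and $L_j=\Theta_p(u^{2/3})$ for $j\ge2$. Moreover $\Pcr=i_1\sim\eps k$, and then $\ex\sim\ell$ by~\eqref{eq:balanced}.
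\end{proof}

It remains to solve~\eqref{eq:u} in each range.

\subsection{Supercritical phase and middle range}

\begin{theorem}\label{thm:super}
Let $j\ge2$ be fixed.
\begin{enumerate}
\item[(i)] If $n^{2/3}\ll s\ll n$, then
\[
\pl(n,M)\sim\frac{3^{5/2}g\,e^{\gamma^2/3-3/4}}{2^{13/2}\gamma^{11/3}}\,
\frac{n^{n+11/6}}{s^{7/2}}\Big(\frac e{n-2s}\Big)^{n/2-s}
\exp\Big(\frac{\gamma^{4/3}s}{(n-2s)^{2/3}}\Big).
\]
A.a.s.\ $L_1\sim2s$, $\ex\sim\frac23\gamma^{4/3}sn^{-2/3}$ and $\Pcr\sim2\gamma^{2/3}sn^{-1/3}$.
\item[(ii)] If $M=an$ for a constant $a\in(1/2,1)$, then
\[
\pl(n,M)=\Theta(1)\,n^{an-5/3}\Big(\frac e{2-2a}\Big)^{(1-a)n}
\exp\Big(\frac{\gamma^{4/3}(a-1/2)\,n^{1/3}}{(2-2a)^{2/3}}\Big).
\]
A.a.s.\ $L_1\sim(2a-1)n$, $\ex=\Theta(n^{1/3})$ and $\Pcr=\Theta(n^{2/3})$.
\end{enumerate}
In both cases $L_j=\Theta_p(n^{2/3})$.
\end{theorem}

\begin{proof}
Here $u=n-2s+2\ell=\Theta(n)$ and $k=2s-2\ell$. Hence $\ell=O(n^{1/3})$ and $\lambda=O(1)$. It follows that
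\[
\frac{3\ell}2=\frac{\gamma^{4/3}s}{(n-2s)^{2/3}}+o(1),\qquad
u^te^{u/2}=\Big(\frac e{n-2s}\Big)^{n/2-s}e^{O(\ell^2/n)} .
\]
Substitute these into Theorem~\ref{thm:main}.
\end{proof}

\subsection{The second critical period}

\begin{theorem}\label{thm:second}
Let $M=n+t$ with $t=o(n)$. Then, for some $\beta=\beta(n)$ with $|\beta|\le8\sqrt3$,
\begin{equation}\label{eq:second}
\pl(n,M)=\Theta(1)\,\frac{n^{n+1/2}\,u^t\,e^{(u+3\ell)/2}}{\ell^{7/2}\sqrt{u(u+\ell)}}\,
\exp\Big(\beta\sqrt{\ell^3/k}\Big).
\end{equation}
Moreover, the following hold a.a.s.
\begin{enumerate}
\item[(i)] If $t\ll-n^{3/5}$, then
\[
n-L_1\sim2|t|,\qquad
\ex_{\rm c}\sim w:=\frac{\gamma^{4/3}(n-2|t|)}{3\,(2|t|)^{2/3}},\qquad
\Pcr_{\rm c}\sim\frac{\gamma^{2/3}(n-2|t|)}{(2|t|)^{1/3}} .
\]
\item[(ii)] If $t=(c+o(1))n^{3/5}$ for a constant $c$, and $b>\max(0,c)$ solves $b^{3/2}(b-c)=\gamma^2/(2\cdot3^{3/2})$, then
\[
n-L_1\sim2(b-c)n^{3/5},\qquad \ex_{\rm c}\sim bn^{3/5},\qquad \Pcr_{\rm c}\sim\sqrt{3b}\,n^{4/5}.
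\]
\item[(iii)] If $n^{3/5}\ll t\ll n^{2/3}$, then
\[
n-L_1\sim\frac{\gamma^2}{3^{3/2}}\Big(\frac nt\Big)^{3/2},\qquad
\ex_{\rm c}\sim t,\qquad \Pcr_{\rm c}\sim\sqrt{3nt}.
\]
\end{enumerate}
In all three cases $\ex\sim\ex_{\rm c}$ and $\Pcr\sim\Pcr_{\rm c}$, and $L_j=\Theta_p((n-L_1)^{2/3})$ for each fixed $j\ge2$.
\end{theorem}

\begin{proof}
Formula~\eqref{eq:second} is Theorem~\ref{thm:main}(a), since $\lambda=\sqrt{3\ell^3/k}$. We have $u=2(\ell-t)=o(n)$, so $k\sim n$, and~\eqref{eq:par} gives
\[
2\ell^{3/2}(\ell-t)=\ell^{3/2}u\sim\gamma^2(n/3)^{3/2}.
\]
In case (i), $u\ge2|t|$ yields $\ell=O(n|t|^{-2/3})=o(|t|)$. Hence $u\sim2|t|$ and $\ell\sim w$. In case (ii) we get $\ell\sim bn^{3/5}$. In case (iii), $\ell\ge t$ yields $u=O((n/t)^{3/2})=o(t)$. Hence $\ell\sim t$ and $u\sim\gamma^2(n/(3t))^{3/2}$. Now apply parts (b) and (c) of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

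Our statements differ from those of~\cite{KL} in four respects. We refer to the arXiv version dated 8 November 2010.

First, $\gamma\approx3.606$ rather than $3.38$, as already found in~\cite{NRR,FKMS}. Second, quantities that are not concentrated are given with $\Theta_p$ and $O_p$, a correction made in~\cite{KMS}. In the first critical period the statement about the core refers to the complex part, since the largest component may be a tree.

Third, the exponentials in Theorem~\ref{thm:super} contain $(n-2s)^{2/3}$ where the statements in~\cite{KL} have $n^{2/3}$. The proof given there also produces $(n-2s)^{2/3}$. The constant in Theorem~\ref{thm:super}(i), which appears in~\cite{KL} as an integral of Britikov's function, is obtained here in closed form.

Fourth, \eqref{eq:second} replaces the three formulae of \cite[Theorem 14]{KL}. To compare them, note that $u^te^{(u+3\ell)/2}=e^{\Psi(\ell)}$, where
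\[
\Psi(r)=\frac{3r}2\log\frac{e\gamma^{4/3}(n-2m)}{3r}+m\log\frac e{2m},\qquad m=r-t.
\]
The formulae of~\cite{KL} result from evaluating $\Psi$ at an approximation of $\ell$, namely $w$, $bn^{3/5}$ (for $t=cn^{3/5}$), or $t+z$ with $z=\frac12\gamma^2(n/(3t))^{3/2}$. These differ from $\ell$ by $\Theta(w^2/|t|)$, $O(n^{1/5})$ and $\Theta(z^2/t)$ respectively. We have $\Psi'(\ell)=-\eps^2$, and $-\Psi''=\Theta(1/\ell+1/u)$ in between.

So the substitution costs $o(\lambda)$, and gives those formulae with $|\beta|\le14$, except in two ranges. For $n^{3/5}\ll-t=O(n^{2/3})$ it costs $\Theta(n^3/t^4)$, and for $n^{3/5}\ll t=O(n^{5/8})$ it costs $\Theta(z^3/t^2)$. Both costs are at least of order $\lambda$, so in these ranges one has to keep $\ell$ itself.

The condition $t\ll n^{2/3}$ in Theorem~\ref{thm:second}(iii) is the same as in~\cite{KL}. We used it only to ensure that $\lambda=o(u)$, so that the Poisson tail outweighs the gap in Lemma~\ref{lem:cores}. By Theorem~\ref{thm:main}(b), the estimates for $\ex_{\rm c}$ and $\Pcr_{\rm c}$ hold for all $n^{3/5}\ll t\ll n$, as Kang and {\L}uczak expected. We do not obtain $n-L_1\sim u$ in that longer range, nor their Giant Conjecture on complex graphs of given size and excess.

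\end{document}
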